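# Hahn's problem for multiple orthogonal polynomials: classification, reflection groups and Painlevé VI

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every number $d$ of weights, we classify the step-line multiple orthogonal polynomials whose derivatives are again multiple orthogonal. They form a single family with $(d+1)^2$ free parameters and explicit moments. The generic members, which replace the Jacobi polynomials, correspond to irreducible groups generated by $d+1$ complex reflections of $\mathbb C^d$. For two weights, their diagonal recurrence coefficients are expressed through the general solution of the sixth Painlevé equation. The family includes new Nikishin systems with Heun weights.

## 1. The problem and the results

### 1.1 Background

A *functional* is a linear form on $\mathbb C[x]$. We put $\langle xu,p\rangle=\langle u,xp\rangle$ and $\langle u',p\rangle=-\langle u,p'\rangle$. Given functionals $U_0,\dots,U_{d-1}$, let
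$$e_{id+j}=x^iU_j\quad(0\le j<d),\qquad \tau_n=\det\big(\langle e_i,x^k\rangle\big)_{0\le i,k<n}.$$
The system is *regular* if all $\tau_n\neq0$. There is then a unique monic $P_n$ of degree $n$ annihilated by $e_0,\dots,e_{n-1}$. These are the type II multiple orthogonal polynomials on the step line, also called *$d$-orthogonal*. By [2], they are exactly the monic sequences satisfying
$$xP_n=P_{n+1}+\sum_{i=0}^d\gamma_{n,i}P_{n-i},\qquad \gamma_{n,d}\ne0\quad(n\ge d).$$

The sequence is *Hahn-classical* if $P_{n+1}'/(n+1)$ is also $d$-orthogonal. For $d=1$, Hahn [1] showed that this singles out the Hermite, Laguerre, Jacobi and Bessel polynomials. The problem for $d\ge2$ goes back to Douak and Maroni [3]. To my knowledge, the best previous results are the following.

- Douak and Maroni [4] showed that a system *already known to be regular* is Hahn-classical exactly when it satisfies a matrix Pearson equation of a certain shape. For $d=2$ they found special solutions of a nonlinear system for the recurrence coefficients [3, 5].
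- The threefold symmetric case for $d=2$ is completely known, by [3] and Loureiro–Van Assche [6].
- Lima and Loureiro constructed Hahn-classical Nikishin systems from the Tricomi and Gauss functions [7, 8]. Lima [9] extended the polynomials to every $d$. These hypergeometric families have at most $2d$ parameters, apart from affine changes of $x$.
- Saib [10] gave structure relations and showed that the class is closed under differentiation.

The companion problem of Bochner, on eigenfunctions of a fixed differential operator, was recently solved [11]. For $d\ge2$ it defines a different class.

### 1.2 The classification

Let $B$ be a lower triangular $d\times d$ matrix whose diagonal entries satisfy $1+kb_j\ne0$ for all integers $k\ge1$. Let $C=(c_{ij})_{0\le i,j\le d}$ be any matrix. Define
$$m_0=(1,0,\dots,0)^{\mathsf T},\qquad m_k=\begin{pmatrix}1&0\\0&B+\frac1kI\end{pmatrix}^{-1}C\,m_{k-1}.\tag{1}$$
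Let $U=(U_0,\dots,U_d)^{\mathsf T}$ be the vector of functionals with moments $\langle U,x^k\rangle=m_k$. Call the pair $(B,C)$ *regular* if $U_0,\dots,U_{d-1}$ is regular. Put $\widehat B=1\oplus B$ and $\varphi(x)=\det(x\widehat B-C)$.

**Theorem A.**

1. The Hahn-classical $d$-orthogonal sequences are exactly those belonging to regular pairs $(B,C)$.
2. Each comes from a unique pair with $\langle U_j,P_n\rangle=\delta_{jn}$. Sending the sequence to $(B;P_1,\dots,P_{d+1})$ is a bijection onto the complement in $\mathbb C^{(d+1)^2}$ of countably many proper algebraic subsets, namely $1+kb_j=0$ and $\tau_n=0$.
3. Every non-scalar Jordan form occurs as that of $\widehat B^{-1}C$ for a regular pair.
4. Suppose $(P_n)$ is $d$-orthogonal and its monic $k$-th derivatives are $d'$-orthogonal for some $k,d'\ge1$. Then $d'=d$ and $(P_n)$ is Hahn-classical.

Modulo affine changes of $x$, there are thus $d^2+2d-1$ parameters, which exceeds $2d$ whenever $d\ge2$. The family of [7] has $\operatorname{rank}C=1$ and $B=\operatorname{diag}(1/(b+c+1),0)$.

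### 1.3 The generic type

Generically $\varphi$ has $d+1$ distinct zeros. For $d=1$ this is the Jacobi case, which is regular when none of $\alpha,\beta,\alpha+\beta+1$ is a negative integer. The next theorem gives the corresponding weights and a regularity criterion for every $d$.

A *reflection datum* consists of the following.

- Reflections $g_j=I+(e^{2\pi i\theta_j}-1)\,r_j\ell_j$ of $V=\mathbb C^d$, for $0\le j\le d$, generating an irreducible group. Here $r_j\in V$, $\ell_j\in V^*$, $\ell_j(r_j)=1$ and $\theta_j\in\mathbb C\setminus\mathbb Z$.
- An eigenbasis $\xi_1,\dots,\xi_d$ of $g_0\cdots g_d$ with eigenvalues $e^{2\pi i\lambda_k}$, where $\sum\lambda_k=\sum\theta_j$ and
$$\text{none of }\lambda_1+1,\ \lambda_2,\dots,\lambda_d\text{ is a negative integer.}\tag{2}$$

By irreducibility the $\ell_j$ span $V^*$. They therefore satisfy a nontrivial relation $\sum c_j\ell_j=0$, unique up to a factor.

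Take distinct points $a_0,\dots,a_d$ and a base point $o$. Let $\Gamma_j$ be a positively oriented simple loop at $o$ enclosing only $a_j$. The loops meet only at $o$, and are numbered so that $\Gamma_0\cdots\Gamma_d$ is homotopic to a large circle.

A *weight* is a multivalued holomorphic $V$-valued function $f$ on $X=\mathbb C\setminus\{a_0,\dots,a_d\}$ that becomes $g_jf$ along $\Gamma_j$ and has the form
$$f=h_j(x)+(x-a_j)^{\theta_j}\kappa_j(x)\,r_j\quad\text{near }a_j,\tag{3}$$
with $h_j,\kappa_j$ holomorphic and $\ell_j(h_j)=0$. It defines the functional
$$\langle f,p\rangle=\sum_{j=0}^d\frac{c_j}{1-e^{2\pi i\theta_j}}\int_{\Gamma_j}p(x)\,\ell_j(f(x))\,dx.\tag{4}$$
When all $\operatorname{Re}\theta_j>-1$, this is the integral $\sum c_j\int_o^{a_j}p\,\ell_j(f)\,dx$ over a star.

For $N\ge0$, let $n_k=\lceil (N-k+1)/d\rceil$ be the step-line multi-index of length $N$. Let $\mathcal M_N$ be the space of weights whose $\xi_k$-coordinate is, for each $k$, equal to $x^{\lambda_k+n_k-1}$ times a function holomorphic at $\infty$.

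**Theorem B.**

1. Fix any reflection datum and $a_1,\dots,a_d$, and let $a_0=t$ vary inside $\Gamma_0$. For all but countably many $t$, we have $\dim\mathcal M_N=N$ for every $N$, and any weights $w_k\in\mathcal M_k\setminus\mathcal M_{k-1}$ $(1\le k\le d)$ form a regular system. Its polynomials are Hahn-classical and independent of the choice of the $w_k$.
2. Conversely, let $(B,C)$ be regular and let $\varphi$ have $d+1$ distinct zeros. The associated Pearson system (§3.4) is Fuchsian. Suppose that it has irreducible monodromy, non-integral residue traces at the zeros of $\varphi$, and exponents at $\infty$ that are distinct modulo $\mathbb Z$. Then the sequence arises from a reflection datum as in part 1. These hypotheses hold outside countably many proper algebraic subsets of the parameter space.

In particular, finite reflection groups give Hahn-classical families with algebraic weights.

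### 1.4 Painlevé VI and positive systems

Let $\zeta_N$ be the mean of the zeros of $P_N$, so that $\gamma_{N,0}=(N+1)\zeta_{N+1}-N\zeta_N$.

**Theorem C.** In the setting of Theorem B(1), fix $N\ge1$ and put $T=\operatorname{diag}(t,a_1,\dots,a_d)$. There is a matrix $A(t)$, holomorphic off a discrete set, with diagonal $\theta_0,\dots,\theta_d$ and eigenvalues $-N,\lambda_1+n_1,\dots,\lambda_d+n_d$, such that
$$\frac{dA}{dt}=[\Omega,A],\qquad \zeta_N=\operatorname{tr}(T\Pi).\tag{5}$$
Here $\Pi$ is the spectral projection of $A$ for $-N$. The only nonzero entries of $\Omega$ are $\Omega_{0j}=A_{0j}/(a_j-t)$ and $\Omega_{j0}=A_{j0}/(a_j-t)$, for $j\geq1$.

For $d=2$ and $(a_1,a_2)=(0,1)$, put
$$\eta=\tfrac{\theta_1-\theta_2}2,\qquad \nu_0=-N-\tfrac{\theta_1+\theta_2}2,\qquad \nu_k=\lambda_k+n_k-\tfrac{\theta_1+\theta_2}2\quad(k=1,2),$$
$$\sigma=(\nu_0-\nu_1)(\nu_0-\nu_2)\big(\zeta_N-\tfrac12\big)-\nu_0^2\big(t-\tfrac12\big)+\tfrac\eta2(\nu_0-\nu_1-\nu_2).$$
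Then $\sigma$ solves the $\sigma$-form of Painlevé VI:
$$\sigma'\big(t(t-1)\sigma''\big)^2+\big(\sigma'(2\sigma-(2t-1)\sigma')-\eta\nu_0\nu_1\nu_2\big)^2=(\sigma'+\eta^2)\prod_{k=0}^2(\sigma'+\nu_k^2).\tag{6}$$
For fixed exponents, non-conjugate triples $(g_0,g_1,g_2)$ give different solutions.

For fixed exponents with $\lambda_1-\lambda_2\notin\mathbb Z$, the conjugacy classes of irreducible triples form an open part of the Fricke cubic surface. We therefore obtain a two-parameter family of solutions, that is, the general solution of (6). Semiclassical orthogonal polynomials, by comparison, lead to special solutions of Painlevé equations [14].

**Theorem D.** Let $a<0$, $\alpha,\gamma,\delta>0$ and $\epsilon<1$, and suppose that $\beta:=\gamma+\delta+\epsilon-1-\alpha>\alpha+1$. For some real $q$, Heun's equation
$$h''+\Big(\frac\gamma x+\frac\delta{x-1}+\frac\epsilon{x-a}\Big)h'+\frac{\alpha\beta x-q}{x(x-1)(x-a)}\,h=0\tag{7}$$
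has a solution $h$, analytic and positive on $[0,1]$, with the following properties. Put $\omega=x^{\gamma-1}(1-x)^{\delta-1}$ and
$$w_1=\omega h,\qquad w_2=\omega\,\big(x(x-1)h'+\alpha xh\big).$$
Up to a constant triangular change, $(w_1,w_2)$ is a Nikishin system on $[0,1]$ with second interval $(-\infty,a]$. Its step-line polynomials exist, have simple zeros in $(0,1)$, and are Hahn-classical.

**Scope.** Theorem A covers all cases, in the usual setting of complex regular functionals. Theorems B and C concern the generic type. I do not locate the exceptional values of $t$, and I do not classify the positive systems.

## 2. Proof of Theorem A

Let $(P_n)$ be $d$-orthogonal, with dual sequence $(u_n)$, so that $\langle u_n,P_m\rangle=\delta_{nm}$. Define the *level* of a functional by
$$\operatorname{lev}u=\sup\{n:\langle u,P_n\rangle\ne0\}.$$
Let $M=\operatorname{span}(u_n)$. The functional $e_n$ has level $n$. The recurrence, including the condition $\gamma_{n,d}\ne0$, is equivalent to $\operatorname{lev}(xu)=\operatorname{lev}u+d$ for $u\in M$.

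Differentiation of functionals is injective. Its image consists of the functionals of mean zero, meaning $\langle u,1\rangle=0$. The level of $v$ relative to the $k$-th derivatives of the $P_n$ is $\operatorname{lev}v^{(k)}-k$. Those derivatives are therefore $d'$-orthogonal exactly when
$$\operatorname{lev}(xv)^{(k)}=\operatorname{lev}v^{(k)}+d'\quad\text{whenever }v^{(k)}\in M.\tag{8}$$

The following is a form of the criterion in [4].

**Lemma 1.** The sequence is Hahn-classical if and only if
$$\operatorname{lev}v\le\operatorname{lev}v'+d\quad\text{whenever }v'\in M.\tag{H}$$
Equivalently, for each $n\ge1$, some functional of level at most $n+d$ has a derivative of level exactly $n$.

*Proof.* Since $v=(xv)'-xv'$, condition (8) with $k=1$ and $d'=d$ gives (H).

Conversely, (H) gives $\operatorname{lev}(xv)'\le\operatorname{lev}v'+d$. If this inequality were strict, then $\operatorname{lev}v=\operatorname{lev}v'+d$. It would follow that $\operatorname{lev}(xv)>\operatorname{lev}(xv)'+d$, contradicting (H) for $xv$.

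The last assertion holds because derivatives of levels $1,\dots,n$ span the mean-zero functionals of level at most $n$. ∎

**Part 1.** Taking moments shows that, up to a scalar factor in $U$, recursion (1) is equivalent to
$$Z_0=0,\qquad Z_j'=U_j\quad(1\le j\le d),\qquad\text{where } Z=(x\widehat B-C)U.\tag{9}$$
If (9) holds and $\operatorname{lev}U_j=j$ for all $j$, then for $1\le j\le d$ we have $\operatorname{lev}Z_j\le j+d$ and
$$(x^iZ_j)'=(1+ib_j)\,x^iU_j+(\text{terms of lower level}).\tag{10}$$

Let $(B,C)$ be regular. Then $\operatorname{lev}U_j=j$ for $j<d$. The relation $xU_0=\sum c_{0j}U_j$ forces $c_{0d}\ne0$ and $\operatorname{lev}U_d=d$. Now (10) and Lemma 1 give the Hahn property.

Conversely, let $(P_n)$ be Hahn-classical and take $U_j=u_j$. By (H), the antiderivative of $u_j$, for $1\le j\le d$, has level at most $j+d$. It is therefore a unique linear combination of $u_0,\dots,u_d,xu_1,\dots,xu_j$. Likewise $xu_0$ is a unique combination of $u_0,\dots,u_d$. This gives (9) with a unique $C$ and a unique lower triangular $B$. By (8), the functional $(x^iZ_j)'$ has level exactly $id+j$. Hence (10) gives $1+ib_j\ne0$.

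**Part 3.** Take $\beta_1,\dots,\beta_d>0$ distinct modulo $\mathbb Z$, and set
$$B=\operatorname{diag}(1/\beta_j),\qquad \mu_k=\prod_j\frac1{(\beta_j)_k},\qquad m_k=\mu_k\Big(1,\frac k{k+\beta_1},\dots,\frac k{k+\beta_d}\Big)^{\mathsf T}.$$
By partial fractions there is a row vector $r$ with $rm_k=\mu_{k+1}$ for all $k$. Letting $k\to\infty$ shows that its entries sum to zero. Thus (1) holds with $\widehat B^{-1}C=(1,\dots,1)^{\mathsf T}r$, which is nilpotent of rank one.

Let $D_n(k)$ be the product of the first $n$ terms of the list
$$k+\beta_1,\ \dots,\ k+\beta_d,\ k+\beta_1+1,\ \dots.$$
Then $\langle e_n,x^k\rangle/\mu_k$ is a rational function of $k$, bounded at infinity, whose denominator divides $D_n$. For $n\ge1$ it has a pole at the zero of the $n$-th term. So $e_0,\dots,e_n$ are independent, and their combinations have moments $\mu_kp(k)/D_n(k)$ with $\deg p\le n$. These moments vanish at $k=0,\dots,n$ only if $p=0$. Hence this pair is regular.

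Now let $T_0$ be non-scalar. The set of matrices $s\,gT_0g^{-1}$, with $s\ne0$ and $g$ invertible, is irreducible. Its closure contains the rank-one nilpotents: conjugate so that the lower left entry is nonzero, conjugate by $\operatorname{diag}(1,z,\dots,z^d)$, rescale, and let $z\to\infty$.

For the fixed $B$ above, each $\tau_n$ is a polynomial in $\widehat B^{-1}C$. It therefore does not vanish identically on this set. By Baire's theorem, some member of the set is regular. The factor $s$ only dilates $x$, so some conjugate of $T_0$ is regular.

**Part 2.** Uniqueness of the normalised pair was shown in part 1. For that pair, $m_k$ lists the coefficients of $P_0,\dots,P_d$ in the expansion of $x^k$. Hence $P_1,\dots,P_{d+1}$ determine $m_0,\dots,m_{d+1}$. Since $m_0,\dots,m_d$ is a basis, equation (1) for $k\le d+1$ then determines $C$ from $B$.

The same recipe defines $C$ from arbitrary data $(B;P_1,\dots,P_{d+1})$. The number of coordinates is
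$$\tfrac12d(d+1)+\tfrac12(d+1)(d+2)=(d+1)^2.$$
Suppose the resulting pair is regular. By construction, $\langle U_j,P_n\rangle=\delta_{jn}$ for $n\le d+1$. For such $n$, the functionals $U_0,\dots,U_{n-1}$ span the same space as $e_0,\dots,e_{n-1}$. So the sequence begins with the prescribed polynomials. Since $\operatorname{lev}U_j=j$, we also get $U_j=u_j$.

Finally, each $\tau_n$ is a rational function of the coordinates. It is not identically zero, by part 3.

**Part 4.** Assume (8), and let $\mathcal N=\{v:v^{(k)}\in M\}$. This space is stable under multiplication by $x$. The identity
$$jv^{(j-1)}=(xv)^{(j)}-xv^{(j)}$$
shows, by descending induction on $j$, that $v^{(j)}\in M$ for all $v\in\mathcal N$ and $j\le k$.

Put $M_j=\{v:v,v',\dots,v^{(j)}\in M\}$, so that $M_k=\mathcal N$. Differentiation gives injections $M_k\to\dots\to M_0=M$, whose composite has a cokernel of dimension $k$. None of these maps is onto, because $\mathcal N$ contains a functional of nonzero mean. So each has a one-dimensional cokernel. In particular, the antiderivative of every $u_n$ with $n\ge1$ lies in $M$.

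For $0\ne v\in\mathcal N$, let $L=\max_{0\le j\le k}(\operatorname{lev}v^{(k-j)}-jd)$. For $m\ge k$,
$$(x^mv)^{(k)}=x^{m-k}\sum_{j=0}^k\binom kj\,m(m-1)\cdots(m-j+1)\,x^{k-j}v^{(k-j)}.$$
The coefficient of $u_{L+kd}$ in the sum is a nonzero polynomial in $m$. So the left side has level $md+L$ for large $m$. Comparison with (8) gives $d'=d$ and $L=\operatorname{lev}v^{(k)}$. Consequently, for $n\ge k$, the antiderivative of $u_n$ has level at most $n+d$.

Now let
$$G_n=\{w:\operatorname{lev}w'\le n,\ \operatorname{lev}w\le n+d\}.$$
We have $G_0=0$, and we have just shown that $\dim G_n=n$ for large $n$. For $w\in M_1$, the identity $(xw)'=w+xw'$ shows that $xw\in G_{n+d}$ if and only if $w\in G_n$. Thus multiplication by $x$ embeds $G_n/G_{n-1}$ in $G_{n+d}/G_{n+d-1}$. All these quotients therefore have dimension at most one. This forces $\dim G_n=n$ for every $n\ge0$, which is (H). ∎

## 3. Proof of Theorem B

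We show that a vanishing $\tau_N$ produces a section of a certain vector bundle, and that moving one reflection point destroys all such sections. Using Serre duality to study bundles along isomonodromic deformations is a known idea; see [15]. Here the obstruction has rank one, which makes the argument work for every $d$.

### 3.1 A vanishing lemma

Let $W$ be a monodromy representation of $X$ in which $\Gamma_j$ acts as a reflection with eigenvalue $e^{2\pi i\theta_j}$. Suppose that the large circle has a chosen eigenbasis, with eigenvalues $e^{2\pi i\rho_k}$.

Consider the multivalued $W$-valued functions with this monodromy that have the form (3) at each $a_j$, and whose $k$-th coordinate at $\infty$ is $x^{\rho_k}$ times a holomorphic function. They are the local sections of a holomorphic vector bundle $E=E(W,\theta,\rho)$ on $\mathbb P^1$.

The determinant of $E$ has the meromorphic section $\prod(x-a_j)^{\theta_j}$, so $\deg E=\sum\rho_k-\sum\theta_j$. Its Serre dual is $E^\vee=E(W^*,-\theta,-\rho-2)$, in which the roles of $r_j$ and $\ell_j$ are exchanged. By Riemann–Roch,
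$$h^0(E)-h^0(E^\vee)=\sum\rho_k-\sum\theta_j+\dim W.\tag{11}$$
As $a_0=t$ ranges over the interior $D$ of $\Gamma_0$, the same local descriptions define a holomorphic bundle on $\mathbb P^1\times D$, with fibres $E_t$.

**Lemma 2.** Suppose the right side of (11) is zero. Suppose also that, for every $t$, no nonzero section $f$ of $E_t$ has $\ell_0(f)\equiv0$ near $t$, and no nonzero section $\psi$ of $E_t^\vee$ has $\psi(r_0)\equiv0$ near $t$. Then $H^0(E_t)=0$ off a discrete subset of $D$.

*Proof.* We use Grauert's semicontinuity and base change theorems [16]. The number $h^0(E_t)=h^0(E_t^\vee)$ takes its minimum off a discrete set. Over a small disc avoiding that set, both spaces have bases depending holomorphically on $t$. Suppose the minimum is positive.

Take holomorphic families of sections $f$ of $E_t$ and $\psi$ of $E_t^\vee$. Near $x=t$, write
$$f=h+(x-t)^{\theta_0}\kappa(x,t)\,r_0,\qquad \psi=h^*+(x-t)^{-\theta_0}\kappa^*(x,t)\,\ell_0.$$
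Away from $x=t$, the derivative $\partial_tf$ is a section of $E_t$. Near $x=t$ it has the same form as $f$, with $\kappa$ replaced by
$$\partial_t\kappa-\frac{\theta_0\,\kappa}{x-t}.\tag{12}$$
Thus $\psi(\partial_tf)$ is single-valued, is $O(x^{-2})$ at infinity, and is holomorphic apart from at most a simple pole at $t$. Its residue must vanish:
$$\kappa(t,t)\,\kappa^*(t,t)=0.$$

Holomorphic functions on a disc form an integral domain. So either $\kappa(t,t)\equiv0$ for every family $f$, or $\kappa^*(t,t)\equiv0$ for every family $\psi$. By symmetry we may assume the first.

By (12), $\partial_tf$ is then again a holomorphic family of sections. If $\kappa$ vanishes along $x=t$ to exact order $n\ge1$, then (12) vanishes to exact order $n-1$, because $\theta_0+n\ne0$. Repeating this yields a family with $\kappa(t,t)\not\equiv0$, which is impossible. Hence $\kappa\equiv0$ for every family, contrary to the hypothesis. ∎

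### 3.2 Adjoining the Cauchy transform

The relation $\sum c_j\ell_j=0$ has two consequences. First, (4) does not change when $o$ is moved. Second, the boundary terms cancel in integration by parts, so $\langle f',p\rangle=-\langle f,p'\rangle$. Both facts hold for every holomorphic $f$ with the given monodromy.

For $z$ outside the loops, let $F(z)=\langle f,(z-x)^{-1}\rangle$. This function is holomorphic at $\infty$. It is $O(z^{-N-1})$ exactly when the first $N$ moments of $f$ vanish.

The function $F$ continues along every path in $X$, since the loops and their base point can be pushed out of the way. Restoring them adds residues, each a constant multiple of some $\ell_j$ applied to a branch of $f$. So a closed path acts by
$$(F,f)\mapsto(F+m(f),\,gf),$$
where $m\in V^*$ depends only on the path.

This defines a representation $\widetilde V=\mathbb C\oplus V$, independent of $t$, in which $\mathbb C$ is a trivial subrepresentation. At infinity it has the eigenbasis $(1,0),(0,\xi_1),\dots,(0,\xi_d)$.

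Continued into the interior of $\Gamma_j$, the function $F$ is a holomorphic function plus $c_j'\,\ell_j(f)$, where $c_j'$ is a nonzero constant times $c_j$. Hence the local monodromy of $\widetilde V$ at $a_j$ is a reflection with root $\tilde r_j=(c_j',r_j)$ and fixed hyperplane $\mathbb C\oplus\ker\ell_j$. Moreover, $(F,f)$ has the form (3) whenever $f$ does.

Let $\widetilde E_N$ be the bundle attached to $\widetilde V$, with exponents $\theta_j$ at the $a_j$ and exponents
$$-N-1,\quad\lambda_1+n_1-1,\ \dots,\ \lambda_d+n_d-1$$
at infinity. For this bundle the right side of (11) is zero. If $f\in\mathcal M_N$ has its first $N$ moments equal to zero, then $(F,f)$ is a section of $\widetilde E_N$.

### 3.3 Proof of part 1

We check the hypotheses of Lemma 2 for $\widetilde E_N$. Note that the values of any branch of a global section span a monodromy-invariant subspace.

Let $(F,f)$ be a section with $\ell_0(f)\equiv0$. Irreducibility gives $f=0$. Then $F$ is entire and vanishes at infinity, so $F=0$.

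Next let $\psi\ne0$ be a dual section with $\psi(\tilde r_0)\equiv0$. The common kernel of its values is a proper subrepresentation of $\widetilde V$ containing $\tilde r_0$. It projects onto $V$ by irreducibility, so it is a complement to $\mathbb C$. Thus $\psi=p(x)\psi_0$, where $\psi_0(F,f)=F-\ell(f)$ is an invariant linear form.

An invariant form annihilates every root $\tilde r_j$. Therefore $p$ is entire. Also $\ell\ne0$, since some $c_j'\ne0$. Choose $k$ with $\ell(\xi_k)\ne0$. The conditions on $\psi$ at infinity say that
$$x^{1-N}p(x)\quad\text{and}\quad x^{\lambda_k+n_k+1}p(x)$$
are holomorphic there. The first shows that $p$ is a polynomial and $N\ge1$, so that $n_1\ge1$. The second shows that $\lambda_k+n_k$ is a negative integer. This contradicts (2).

By Lemma 2, for $t$ off a discrete set, the first $N$ moments give an injection $\mathcal M_N\to\mathbb C^N$. On the other hand, (11) applied to $V$ gives $\dim\mathcal M_N\ge N$. Hence
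$$\text{the moment map }\mathcal M_N\to\mathbb C^N\text{ is bijective.}\tag{13}$$
Off a countable set of $t$, this holds for all $N\ge0$.

Multiplication by $x$ maps $\mathcal M_N\setminus\mathcal M_{N-1}$ into $\mathcal M_{N+d}\setminus\mathcal M_{N+d-1}$. So $\mathcal M_N$ is spanned by the first $N$ of $w_1,\dots,w_d,xw_1,\dots$, and (13) says that $\tau_N\ne0$. Thus the system is regular, and $\mathcal M_N$ gives exactly the functionals of level less than $N$.

Finally, let $N\geq1$. The weights in $\mathcal M_{N+d}$ with all $\kappa_j(a_j)=0$ form a space of dimension at least $N-1$. Differentiation maps this space into the mean-zero part of $\mathcal M_N$, which has dimension $N-1$. The map is injective, because $V$ has no nonzero invariant vector. It is therefore onto, which is (H).

### 3.4 Proof of part 2

Here $B$ is invertible, and $\widetilde T=\widehat B^{-1}C$ has distinct eigenvalues $a_0,\dots,a_d$. Put $\widehat A=0\oplus B^{-1}$. Read as equations for functions, (9) becomes
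$$U'=(x-\widetilde T)^{-1}(\widehat A-I)\,U,\qquad xU_0=\sum_j c_{0j}U_j.$$
The constraint $Z_0=0$ is preserved by the differential equation. Eliminating $U_d$ gives the *Pearson system* $w'=R(x)w$, where $w=(U_0,\dots,U_{d-1})^{\mathsf T}$.

Like $(x-\widetilde T)^{-1}$, the matrix $R$ has at most simple poles at the $a_j$, with residues of rank at most one. Call their traces $\theta_j$. At infinity, substitute $U_d=xU_0/c_{0d}+\cdots$ and expand. This gives $R=\Lambda/x+O(x^{-2})$, where $\Lambda$ is lower triangular with diagonal
$$\lambda_1=b_d^{-1}-2,\qquad\lambda_{k+1}=b_k^{-1}-1\quad(1\le k<d).$$
So the system is Fuchsian and $\sum\lambda_k=\sum\theta_j$. Condition (2) follows from $1+kb_j\ne0$.

Under the stated hypotheses, a lower triangular change of $w$ diagonalises $\Lambda$, and no singular point is resonant. Up to constant right factors, a fundamental matrix then has the local forms
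$$H_j(x)(x-a_j)^{\operatorname{diag}(\theta_j,0,\dots,0)}\quad\text{and}\quad (I+O(1/x))\,x^{\Lambda},$$
with $H_j$ holomorphic and invertible. Its monodromy is thus a reflection datum. Its rows $w_1,\dots,w_d$ are weights and form a local frame at every finite point. Their behaviour at infinity then shows that $\mathcal M_N$ is spanned by the first $N$ of the $x^iw_k$.

After undoing the triangular change and restoring $U_d$, the functionals (4) of these weights satisfy (9). Their moments are therefore a constant multiple of (1). The constant is not zero. Otherwise all their Cauchy transforms would vanish, giving $c_j'\,\ell_j(w_k)\equiv0$ for all $j,k$, although the rows span $V$.

It remains to check genericity. Passing from $U$ to $(Z_0,w)$ is a polynomial change with constant determinant, and $Z_0'=0$. So the numbers $\theta_j+1$ are the diagonal entries of $\widehat A$ in an eigenbasis of $\widetilde T$. The diagonal and the eigenvalues of a complex matrix are constrained only by the trace [17]. Hence generic values of $(\theta,\lambda)$ with $\sum\theta_j=\sum\lambda_k$ occur.

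Finally, suppose the monodromy has a nonzero proper invariant subspace. Taking determinants on it gives a relation $\sum_{k\in K}\lambda_k\equiv\sum_{j\in J}\theta_j\pmod{\mathbb Z}$ with $0<|K|<d$. So the hypotheses fail only on countably many proper algebraic subsets. ∎

## 4. Proof of Theorem C

The equation for $A$ in (5) is that of Jimbo, Miwa, Môri and Sato. The link between its $3\times3$ case, reflection groups and Painlevé VI is known [12], and (6) is written in Okamoto's form [13]. Mano and Tsuda [14] relate Hermite–Padé approximation to isomonodromy. The derivation below is self-contained.

**A differential system.** We work off the discrete set where (13) fails for $N$ or $N+d$. Let $\mathcal W$ be the space of $f\in\mathcal M_{N+d}$ whose first $N-1$ moments vanish. It has dimension $d+1$. Put $\operatorname{ev}_j(f)=\kappa_j(a_j)$.

If $f\in\mathcal W$ and all $\operatorname{ev}_j(f)=0$, then $f'$ lies in $\mathcal M_N$ and its first $N$ moments vanish. Hence $f'=0$ and $f=0$. So $\mathcal W$ has a basis $Y=(Y_0,\dots,Y_d)^{\mathsf T}$, holomorphic in $t$, with $\operatorname{ev}_j(Y_i)=\delta_{ij}$.

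Each $(x-a_i)\partial_xY_i$ lies in $\mathcal W$. This defines $A$ by
$$(x-T)\,\partial_xY=AY,\tag{14}$$
where $A_{ii}=\theta_i$ and $A_{ij}=(a_j-a_i)\operatorname{ev}_j(\partial_xY_i)$ for $j\ne i$.

**Its spectrum.** Let $y_k$ be the column of coefficients of $x^{\lambda_k+n_k}\xi_k$ in $Y$. By (14), $Ay_k=(\lambda_k+n_k)y_k$.

The space $\mathcal W\cap\mathcal M_N$ is a line. Write it as $\mathbb C\,zY$, with the row vector $z$ normalised by $\langle zY,x^{N-1}\rangle=1$. The row vectors annihilating all the $y_k$ are exactly the multiples of $z$, so the $y_k$ are independent.

By (14), the moments $\mathbf m_k=\langle Y,x^k\rangle$ satisfy
$$(A+k+1)\,\mathbf m_k=kT\,\mathbf m_{k-1}.$$
Taking $k=N-1$ gives $A\mathbf m_{N-1}=-N\mathbf m_{N-1}$. We have now found all the eigenvalues. By (2), the eigenvalue $-N$ is simple, and $\Pi=\mathbf m_{N-1}z$.

Taking $k=N$ and multiplying by $z$ gives $\langle zY,x^N\rangle=N\operatorname{tr}(T\Pi)$. The left side equals $N\zeta_N$, because $\langle zY,P_N\rangle=0$. Hence $\zeta_N=\operatorname{tr}(T\Pi)$.

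**The deformation.** The contours are fixed, so $\partial_t$ commutes with taking moments. The operator $\partial_t+\partial_x$ preserves the form (3) at $x=t$, and
$$\operatorname{ev}_0\big((\partial_t+\partial_x)Y_i\big)=\tfrac d{dt}\operatorname{ev}_0(Y_i)=0.$$
It follows that $\partial_tY_i$, for $i\ge1$, and $(\partial_t+\partial_x)Y_0$ lie in $\mathcal W$. Applying the $\operatorname{ev}_j$ to them gives
$$\partial_tY=-E_0\,\partial_xY+\Omega Y,\qquad E_0=\operatorname{diag}(1,0,\dots,0).$$
Differentiating $\partial_x((x-T)Y)=(A+1)Y$ with respect to $t$ now yields
$$\Big(\frac{dA}{dt}-[\Omega,A]\Big)Y=\big([\Omega,T]-[E_0,A]\big)\,\partial_xY.$$
The right side is zero by the definition of $\Omega$. This proves (5).

For the rest of this section, primes denote $d/dt$. Since $\Pi'=[\Omega,\Pi]$ and $\Pi$ commutes with $A$,
$$\zeta_N'=\Pi_{00}-\operatorname{tr}([E_0,A]\Pi)=\Pi_{00}.$$

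**The case $d=2$.** Subtract the scalar $(\theta_1+\theta_2)/2$ from $A$. This changes neither $\Omega$ nor $\Pi$. The eigenvalues become $\nu_0,\nu_1,\nu_2$, whose elementary symmetric functions we call $s_1,s_2,s_3$. The diagonal becomes $(s_1,\eta,-\eta)$. Put
$$X_0=A_{12}A_{21},\qquad X_1=A_{02}A_{20},\qquad X_2=A_{01}A_{10},$$
$$p_+=A_{01}A_{12}A_{20},\qquad p_-=A_{02}A_{21}A_{10}.$$

We know that $\Pi_{00}=\zeta_N'$, that $\Pi_{22}=\zeta_N-t\zeta_N'$, and that $\operatorname{tr}\Pi=1$. Also $(\nu_0-\nu_1)(\nu_0-\nu_2)\Pi$ is the adjugate of $\nu_0-A$. Write $u=\sigma'$ and $\Delta=X_1-X_2$. Comparing diagonal entries gives
$$X_0=-u-\eta^2,\qquad \Delta=2\sigma-(2t-1)\sigma'-\eta s_1.$$
The characteristic polynomial of $A$ gives
$$X_1+X_2=u-s_2,\qquad p_++p_-=s_3-s_1u+\eta\Delta.$$
From (5) we get $t(t-1)X_0'=p_--p_+$. Since $p_+p_-=X_0X_1X_2$, it follows that
$$\big(t(t-1)\sigma''\big)^2=(s_3-s_1u+\eta\Delta)^2+(u+\eta^2)\big((u-s_2)^2-\Delta^2\big).$$
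Multiplied by $u$, the right side equals
$$-\big(u\Delta-\eta(s_3-s_1u)\big)^2+(u+\eta^2)\big((s_3-s_1u)^2+u(u-s_2)^2\big).$$
The last factor is $\prod_k(u+\nu_k^2)$. This proves (6).

**Recovering the monodromy.** The formulas above recover $X_0,X_1,X_2,p_+,p_-$ from $\sigma$. Together with the diagonal of $A$, these determine the trace of every product of residues of (14), since a closed walk on three vertices splits into simple cycles.

Those traces determine the composition factors of the triple of residues, and hence the composition factors of the monodromy of (14). The solutions $\ell(Y)$, for $\ell\in V^*$, show that $V^*$ is the unique two-dimensional factor. So $\sigma$ determines $(g_0,g_1,g_2)$ up to conjugation. ∎

## 5. Proof of Theorem D

**Construction of $h$.** We minimise entropy plus logarithmic energy, as is done for log-gases at high temperature [18]. On $(-\infty,a)$, let
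$$d\rho=|s|^{2\alpha-\gamma}|s-1|^{-\delta}|s-a|^{-\epsilon}\,ds.$$
This measure is finite, because $\epsilon<1$ and $\beta>\alpha$. For probability measures $\mu$ on $(-\infty,a)$, put
$$I(\mu)=\int\log\frac{d\mu}{d\rho}\,d\mu-\alpha\iint\log\Big|\frac1s-\frac1{s'}\Big|\,d\mu(s)\,d\mu(s').$$
Both terms are bounded below and weakly lower semicontinuous, and the first has compact sublevel sets. So $I$ has a minimiser $\mu$, at which it is finite.

Let $G(x)=\int(x-s)^{-1}d\mu(s)$, and let $p(x)$ be the coefficient of $h'$ in (7). Fix $x>1$ and put $\chi(s)=(s-a)/(x-s)$. For small $|t|$, the map $s\mapsto s+t\chi(s)$ is a diffeomorphism of $(-\infty,a)$. Push $\mu$ forward by this map and differentiate $I$ at $t=0$. All the difference quotients involved are bounded, and we obtain
$$\int(\chi'-p\chi)\,d\mu+\alpha\iint\frac{\chi(s)-\chi(s')}{s-s'}\,d\mu\,d\mu=0.$$
By partial fractions, this reads
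$$(x-a)\big(-G'+\alpha G^2-pG\big)=\frac{k_0}x+\frac{k_1}{x-1}$$
with real constants $k_0,k_1$. As $x\to+\infty$ we have $xG\to1$ and $x^2G'\to-1$, so $k_0+k_1=-\beta$. Therefore
$$h(x)=\exp\Big(-\alpha\int_0^xG\Big)$$
solves (7) for some real $q$. It is analytic and positive on $(a,\infty)$.

**The Nikishin property.** The exponents of (7) at infinity are $\alpha$ and $\beta>\alpha+1$, and $xh'/h\to-\alpha$. The Frobenius expansion therefore gives $xG=1+O(1/x)$. By monotone convergence, $\int|s|\,d\mu<\infty$. It follows that
$$\frac{w_2}{w_1}=\text{const}-\alpha S(x),\qquad S(x)=\int\frac{s(s-1)\,d\mu(s)}{x-s}.$$
The measure $s(s-1)\,d\mu$ is positive, so $(w_1,Sw_1)$ is a Nikishin system.

**Regularity and zeros.** Let $(n_1,n_2)$ be the step-line index of length $N$. Let $f_1,f_2$ be real polynomials with $\deg f_i<n_i$. Suppose $f_1+f_2S$ has $N$ distinct zeros $x_1,\dots,x_N$ in $(0,1)$. Taking the divided difference of $f_2(f_1+f_2S)$ at these points gives
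$$\int\frac{f_2(s)^2\,s(s-1)}{\prod_i(s-x_i)}\,d\mu(s)=0.$$
The denominator has constant sign, so $f_2=0$, and then $f_1=0$. Thus the first $N$ of $w_1,w_2,xw_1,\dots$ form a Chebyshev system. As usual, this implies that $\tau_N\ne0$ and that $P_N$ has $N$ simple zeros in $(0,1)$.

**The Hahn property.** Put
$$Z_1=x(x-1)\,\omega\,\big((x-a)h'+\alpha h\big)=(x-a)w_2+\alpha(a-1)xw_1,\qquad Z_2=x(x-1)w_1.$$
Both vanish at $0$ and $1$, so their derivatives as functions and as functionals agree. Their levels are $3$ and $4$. Using (7),
$$Z_1'=(1-\epsilon+\alpha)\,w_2+(q-\alpha\gamma)\,w_1,\qquad Z_2'=(1-\epsilon+\beta)\,xw_1+w_2-\gamma w_1.$$
The top terms of $(x^iZ_1)'$ and $(x^iZ_2)'$ are therefore
$$(i+1-\epsilon+\alpha)\,x^iw_2\quad\text{and}\quad(i+1-\epsilon+\beta)\,x^{i+1}w_1.$$
Both coefficients are positive, so these derivatives have levels exactly $2i+1$ and $2i+2$. Lemma 1 applies. ∎

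For these systems $\varphi$ is proportional to $x(x-1)(x-a)$. They are therefore not affine images of families with $\operatorname{rank}C=1$, for which $\varphi$ has a multiple zero.
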